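\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title[Contractible Solution Sets for the Euler Equations]{Contractible Solution Sets for the Incompressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $v_0$ be a square integrable divergence-free vector field on the torus $\T^n$, $n\ge 2$. We prove that the set of energy conserving weak solutions of the Euler equations with initial datum $v_0$ is homeomorphic to $\ell^2$, in the norm topology of $C([0,T];L^2)$, as soon as it has two elements. The same holds under the strong or the weak energy inequality, and also when the datum is allowed to vary. Any two solutions in one of these sets are joined within it by a $\frac12$-H\"older path. On the torus, this answers a question of Anjolras for all three global energy criteria.
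\end{abstract}
\maketitle

\section{Introduction}
When a Cauchy problem has more than one solution, the topology of its solution set is the natural substitute for a uniqueness theorem. For an ordinary differential equation with bounded continuous right-hand side, Kneser proved in 1923 that the states reachable at a given time form a connected set (\cite{Kneser}). Aronszajn showed in 1942 that the solutions themselves form a decreasing intersection of compact absolute retracts (\cite{Aronszajn}). Theorems of this kind have since been obtained for many evolution problems. They include the weak connectedness of reachable sets for the three-dimensional Navier-Stokes equations (\cite{KV}) and the contractibility of solution sets for various non-convex ordinary differential inclusions (\cite{BCF}, \cite{DBP}).\\

For the incompressible Euler equations
\[
\partial_t v+\dv(v\otimes v)+\nabla p=0,\qquad \dv v=0,
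\]
non-uniqueness of weak solutions was discovered by Scheffer (\cite{Scheffer}) and explained through convex integration by De Lellis and Sz\'ekelyhidi (\cite{DS1}). One usually requires a weak solution to be admissible, in the sense that its energy is constant, or non-increasing, or at least never above its initial value. An admissible solution agrees with the classical solution for as long as the latter exists (\cite{BDS}). None of these criteria gives uniqueness in general (\cite{DS2}): it fails for the flat vortex sheet (\cite{Sz}) and for a dense set of data in $L^2$ (\cite{SW}, \cite{DaS}). Solutions satisfying the weakest of the three criteria have very recently been shown to exist for every datum of finite energy (\cite{GE}). These results describe how many admissible solutions there are, but they do not say whether two solutions with the same datum can be deformed into one another.\\

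The topology of the set of weak solutions was taken up by Anjolras in \cite{Anjolras}. He proved that any two weak solutions in $C_tL^2_x$, on $\R^n$ or on the torus, are joined by a $\frac12$-H\"older path of weak solutions. His construction does not keep track of the energy, and he left open whether admissible solutions can be joined through admissible ones. If the datum may vary and only continuity is wanted, one can pass through zero by means of the rescalings $\lambda v(\lambda t,x)$. Such a path changes the datum, carries no H\"older estimate, and is not short when its endpoints are close. Here we obtain paths without these defects, and we determine the solution sets up to homeomorphism.

Fix $n\ge2$ and $0<T<\infty$. Let $H$ be the space of divergence-free fields in $L^2(\T^n;\R^n)$, where $\T^n=\R^n/\mathbb Z^n$. We write $\|\cdot\|$ for its norm and $\|\cdot\|_\infty$ for supremum norms in time. A weakly continuous map $v:[0,T]\to H$ is a \emph{weak solution} if
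\[
\langle v(t)-v(s),\varphi\rangle=\int_s^t\!\!\int_{\T^n}\nabla\varphi:v\otimes v\,dx\,dt'
\]
for all $s<t$ and all smooth divergence-free $\varphi$ on $\T^n$. Its energy profile is the function $E_v(t)=\|v(t)\|^2$. By an \emph{energy class} we mean one of the following four subsets $\cP$ of $C([0,T])$:
\begin{enumerate}[(a)]
\item the constant functions (energy equality);
\item the non-increasing functions (strong energy inequality);
\item the functions $e$ with $e\le e(0)$ (weak energy inequality);
\item all of $C([0,T])$ (no constraint).
\end{enumerate}
For an energy class $\cP$ and $v_0\in H$, put
\begin{align*}
S(\cP)&=\{v\in C([0,T];H)\ |\ v\text{ is a weak solution and }E_v\in\cP\},\\
S(\cP,v_0)&=\{v\in S(\cP)\ |\ v(0)=v_0\}.
\end{align*}
Both sets carry the norm topology of $C([0,T];H)$.

\begin{customthm}{I}\label{main}
Let $\cP$ be an energy class. Let $S$ be either $S(\cP)$ or a set $S(\cP,v_0)$ with more than one element. Then $S$ is homeomorphic to the Hilbert space $\ell^2$. Moreover, any $u_0,u_1\in S$ are the endpoints of a path $\gamma:[0,1]\to S$ such that
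\[
\|\gamma(s)-\gamma(s')\|_\infty\le 10\,\|u_0-u_1\|_\infty\,|s-s'|^{1/2},\qquad s,s'\in[0,1].
\]
\end{customthm}

No regularity of $v_0$ is assumed, and the theorem concerns all solutions in the given class, whether or not they come from convex integration. In case (a) even the norm continuity in time is automatic, since a weakly continuous curve of constant norm is norm continuous. We do not treat the local energy inequality or the whole space $\R^n$.\\

Since $\ell^2$ is contractible and is not $\sigma$-compact, we obtain the Euler counterpart of the theorems of Kneser and Aronszajn.

\begin{cor}\label{kneser}
Let $\cP$ be an energy class and suppose that $S(\cP,v_0)$ is nonempty. Then $S(\cP,v_0)$ is contractible, and each reachable set $\{v(t)\ |\ v\in S(\cP,v_0)\}$ is path-connected in the norm of $H$. If $S(\cP,v_0)$ has an isolated point, or is a countable union of compact sets, then it consists of a single solution.
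\end{cor}

The proof does not require a version of convex integration with parameters. We use the equations only to show that two solutions have approximate midpoints: solutions which are weakly close to their average, and whose energy is close to the average of their energies. The rest is Hilbert space geometry. Given solutions at the vertices of an $m$-simplex, we insert approximate barycenters of all its faces. These are not close in norm to the true barycenters. Nevertheless the squared mesh decreases by the factor $m/(m+1)$, up to an arbitrarily small error, so repeated subdivision fills the simplex with a continuous family of solutions. For $m=1$ this is the dyadic bisection used in \cite{Anjolras}, although the midpoints there are constructed differently. The argument applies to other problems in which solutions are weakly dense in a convex set (see Remark \ref{general}). Its conclusion is of the same type as the theorem of Bessaga and Pe{\l}czy\'nski that the Lebesgue measure algebra is homeomorphic to $\ell^2$ (\cite{BP}).

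\section{Preliminaries}
Background on subsolutions and convex integration can be found in \cite{DS2} and \cite{SW}. We write $H_w$ for $H$ with its weak topology. On bounded subsets of $H$ this topology is induced by the norm of $H^{-1}(\T^n)$.

A \emph{subsolution} on an interval $J$ is a pair $(v,M)$, where $v\in C(J;H_w)$ and $M$ is a Radon measure on $J\times\T^n$ with values in the symmetric matrices, such that $M\ge v\otimes v\,dx\,dt$ and
\begin{equation}\label{sub}
\langle v(t)-v(s),\varphi\rangle=\int_{(s,t)\times\T^n}\nabla\varphi:dM
\end{equation}
for all $s<t$ in $J$ and all smooth divergence-free $\varphi$. We say that it has \emph{energy at most} $e$, for a bounded Borel function $e$, if
\[
\tr M(B\times\T^n)\le\int_Be(t)\,dt\qquad\text{for all bounded Borel sets }B\subset J.
\]
All our subsolutions have energy at most some constant. Hence $v$ is bounded in $H$, and $M$ gives no mass to any time slice.

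Two operations are immediate from the definition. First, subsolutions on adjacent intervals can be concatenated if their velocities agree at the common endpoint. Second, suppose that $(v_k,M_k)$ has energy at most $e_k$, with the $e_k$ uniformly bounded, and that the numbers $\lambda_k\ge0$ sum to $1$. Then $(\sum\lambda_kv_k,\sum\lambda_kM_k)$ is a subsolution by Jensen's inequality, and it has energy at most $\sum\lambda_ke_k$.\\

Our first lemma is a standard form of the existence of measure-valued solutions (\cite{DM}).

\begin{lem}\label{restart}
For every $s\in\R$ and $z\in H$ there is a subsolution $(v,M)$ on $\R$ with $v(s)=z$ and energy at most $\|z\|^2$.
\end{lem}
\begin{proof}
Let $v_N$ solve the Galerkin truncation of the Euler equations to frequencies at most $N$, with $v_N(s)$ equal to the projection of $z$. The norm of $v_N$ is conserved, so $v_N$ exists on $\R$ and $\|v_N(t)\|\le\|z\|$. For each smooth divergence-free $\varphi$ the functions $\langle v_N,\varphi\rangle$ are uniformly Lipschitz. Along a subsequence, therefore, $v_N\to v$ in $H_w$ locally uniformly in time, and $v_N\otimes v_N\,dx\,dt$ converges weak$^*$ to a measure $M$. The energy bound passes to the limit. In particular $M$ does not charge time slices, so \eqref{sub} passes to the limit as well. Weak lower semicontinuity gives $M\ge v\otimes v\,dx\,dt$.
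\end{proof}

Convex integration enters only through the subsolution criterion of De Lellis and Sz\'ekelyhidi.

\begin{thm}[\cite{DS2}]\label{DS}
Let $\bar v\in C([a,b];H_w)$. Suppose that on $(a,b)\times\T^n$ the field $\bar v$ is smooth and satisfies $\partial_t\bar v+\dv U+\nabla q=0$, where $q$ is smooth and $U$ is smooth, symmetric and trace-free. Let $g\in C((a,b)\times\T^n)\cap C([a,b];L^1(\T^n))$ satisfy
\[
\bar v\otimes\bar v-U<\frac gn\,\Id\qquad\text{on }(a,b)\times\T^n.
\]
Then $\bar v$ is the limit in $C([a,b];H_w)$ of a sequence of weak solutions $w$ such that $w(a)=\bar v(a)$ and $|w(t,x)|^2=g(t,x)$ for every $t\in(a,b)$ and almost every $x$.
\end{thm}

This is Proposition 3.3 in the arXiv version of \cite{DS2}, with $g=2\bar e$. The convergence statement is contained in its proof, which exhibits the solutions as a residual subset of a complete metric subspace of $C([a,b];H_w)$ containing $\bar v$; see also \cite{SW}. That proof is local in space, and the periodic version is recorded in \cite{W}.\\

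The following consequence allows a rough subsolution, provided that its energy stays strictly below the prescribed profile. Subsolutions with such an energy deficit also occur in \cite{GE}. We claim no novelty for this proposition or for the way a deficit is created in Section \ref{midpoints}, but we include the proofs because we need an exact energy profile.

\begin{prop}\label{fill}
Let $a\le b<T$. Let $e:[a,\infty)\to\R$ be bounded and continuous, and let $\sigma:(a,\infty)\to(0,\infty)$ be bounded and non-decreasing. Suppose that $(v,M)$ is a subsolution on $[a,\infty)$ with energy at most $e-\sigma$. If $b=a$, suppose also that $e(a)=\|v(a)\|^2$. Then for every $\eps>0$ there is a weak solution $w\in C([b,T];H)$ with
\[
\|w(t)\|^2=e(t)\quad\text{and}\quad\|w(t)-v(t)\|_{H^{-1}}\le2\eps\qquad\text{for all }t\in[b,T].
\]
If $b=a$, we can also arrange that $w(a)=v(a)$.
\end{prop}
\begin{proof}
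Take a smooth locally finite partition of unity $(\chi_j)_{j\ge1}$ on $(a,\infty)$ with compact supports $K_j$. Choose constants $\sigma_j>0$ such that $\sigma\ge2\sigma_j$ near $K_j$, and put $\hat\sigma=\sum\chi_j\sigma_j$. This function is continuous and positive.

Let $(v_j,M_j)$ be a space-time mollification of $(v,M)$, defined for $t$ near $K_j$. Then $\partial_tv_j+\dv M_j$ is a smooth spatial gradient, and $M_j\ge v_j\otimes v_j$ by Jensen's inequality. The function $e$ is continuous, and $v$ is continuous with values in $H^{-1}$. Given any $\beta_j>0$, we can therefore choose the scale of the mollifier so small that
\[
\int\tr M_j(t)\,dx\le e(t)-\sigma_j,\qquad\|v_j(t)-v(t)\|_{H^{-1}}\le\beta_j\qquad(t\in K_j).
\]
Set $\bar v=\sum\chi_jv_j$ and $\bar M=\sum\chi_jM_j$. Then $\bar M\ge\bar v\otimes\bar v$ and $\int\tr\bar M\,dx\le e-\hat\sigma$. For some smooth $p$ we have
\[
\partial_t\bar v+\dv\bar M+\nabla p=f,\qquad f=\sum\chi_j'v_j=\sum\chi_j'(v_j-v).
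\]
The field $f$ is smooth and divergence-free. It has mean zero, because the mean of $v$ is constant in time by \eqref{sub}. Hence $G=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^{\mathsf T}$ is smooth, symmetric and trace-free, and
\[
\dv G=f,\qquad\|G(t)\|_{L^1}\le C\|f(t)\|_{H^{-1}}\le C\sum|\chi_j'(t)|\beta_j.
\]
We take $\beta_j$ so small that $nC|\chi_j'|\beta_j<2^{-j}\hat\sigma$ and $\beta_j\le\eps\min(1,t-a)$ on $K_j$. For all $t>a$ it follows that
\begin{equation}\label{close}
\|\bar v(t)-v(t)\|_{H^{-1}}\le\eps\min(1,t-a)
\end{equation}
and that
\[
c(t):=e(t)-\int\big(\tr\bar M+n|G|\big)\,dx>0.
\]

Let $U$ be the trace-free part of $\bar M-G$, and put $g=\tr\bar M+n|G|+c$. Then $\partial_t\bar v+\dv U$ is a smooth gradient, $g$ is continuous on $(a,\infty)\times\T^n$, and $\int g\,dx=e(t)$. Moreover,
\[
\bar v\otimes\bar v-U=(\bar v\otimes\bar v-\bar M)+G+\frac{\tr\bar M}{n}\,\Id<\frac gn\,\Id.
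\]
If $b>a$, apply Theorem \ref{DS} on $[a',T+1]$ for some $a'\in(a,b)$.

Suppose instead that $b=a$. We have $\|\bar v(t)\|^2\le e(t)$, and $e(t)\to\|v(a)\|^2$ as $t\downarrow a$. Together with \eqref{close}, this shows that $\bar v(t)\to v(a)$ weakly, and hence in norm. The function $g-|\bar v|^2$ is non-negative and its integral $e(t)-\|\bar v(t)\|^2$ tends to $0$. Thus $g(t)\to|v(a)|^2$ in $L^1$, and Theorem \ref{DS} applies on $[a,T+1]$ with $\bar v(a)=v(a)$.

In both cases we obtain a weak solution $w$ with $\|w(t)\|^2=e(t)$ and $\|w(t)-\bar v(t)\|_{H^{-1}}\le\eps$ on $[b,T]$. It is weakly continuous and its norm is continuous there, so it belongs to $C([b,T];H)$.
\end{proof}

The remainder of this section makes no use of the equations. Let $Y=C([0,T];H)$, a separable Banach space, and let $S$ be a nonempty closed subset of $Y$. Give $Y\times C([0,T])$ the weaker norm
\[
|(v,e)|=\sup_t\|v(t)\|_{H^{-1}}+\|e\|_\infty.
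\]
The map $\iota(v)=(v,E_v)$ is continuous on $S$. Let $X$ be the convex hull of $\iota(S)$, with the metric given by $|\cdot|$. We say that $S$ has the \emph{midpoint property} if $\frac12(\iota(u_0)+\iota(u_1))$ lies in the closure of $\iota(S)$ for all $u_0,u_1\in S$. In that case the closure of $\iota(S)$ is stable under midpoints, hence convex, and so $\iota(S)$ is dense in $X$.

For $x=(v,e)$ and $y=(w,f)$ in $X$, define $D(x,y)\in C([0,T])$ by
\[
D(x,y)(t)=e(t)+f(t)-2\langle v(t),w(t)\rangle.
\]
This expression is symmetric, is affine in each variable, and satisfies
\begin{equation}\label{Dnorm}
D(\iota(u),\iota(w))(t)=\|u(t)-w(t)\|^2\qquad(u,w\in S).
\end{equation}
We need its continuity in one variable at a time.

\begin{lem}\label{cont}
Let $B\subset X$ be bounded and let $C\subset S$ be compact. The maps $D(\cdot,y):B\to C([0,T])$, for $y$ in the convex hull of $\iota(C)$, are uniformly equicontinuous. In particular, $D$ is separately continuous on $X\times X$, and $\iota$ is a homeomorphism onto its image.
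\end{lem}
\begin{proof}
Every $(v,e)\in X$ satisfies $\|v(t)\|^2\le e(t)$, so the first coordinates of the points of $B$ are bounded in $Y$. The set $\{w(t)\ |\ w\in C,\ t\in[0,T]\}$ is compact in $H$. A bounded sequence in $H$ which tends to zero in $H^{-1}$ tends to zero weakly, and hence uniformly against this compact set. This proves the first assertion for $y\in\iota(C)$, and it extends to the convex hull because $D$ is affine in $y$. Taking $C$ finite gives separate continuity. Finally, if $\iota(u_k)\to\iota(u)$, then
\[
\|u_k-u\|_\infty^2=\|D(\iota(u_k),\iota(u))\|_\infty\longrightarrow\|D(\iota(u),\iota(u))\|_\infty=0.\qedhere
\]
\end{proof}

The next lemma is the main step of the paper. It turns approximate midpoints into continuous families of any dimension.

\begin{lem}\label{subdiv}
Suppose that $S$ has the midpoint property.
\begin{enumerate}[(i)]
\item Let $P$ be a locally finite simplicial complex, and let $a_0:|P|\to X$ be affine on each simplex and map the vertices into $\iota(S)$. For each simplex $\Sigma$ of $P$, let $\eps_\Sigma>0$ be given. Then there is a continuous map $\Phi:|P|\to S$ such that $\iota\circ\Phi=a_0$ at the vertices and $|\iota\circ\Phi-a_0|\le\eps_\Sigma$ on each $\Sigma$.
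\item Any $u_0,u_1\in S$ are the endpoints of a path $\gamma:[0,1]\to S$ with $\|\gamma(s)-\gamma(s')\|_\infty\le10\|u_0-u_1\|_\infty|s-s'|^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix $\eta>0$, and let $P_k$ be the $k$th barycentric subdivision of $P$. By induction on $k$ we assign a point $\Phi(p)\in S$ to each vertex $p$ of $P_k$. For $k=0$ the assignment is dictated by $a_0$.

Suppose that it has been made for $P_k$. For a simplex $\alpha$ of $P_k$, write $V_\alpha$ for its vertex set and $b_\alpha$ for its barycenter, and set
\[
x_\alpha=\frac1{\#V_\alpha}\sum_{p\in V_\alpha}\iota(\Phi(p))\in X.
\]
We choose the points $y_\alpha=\iota(\Phi(b_\alpha))$ in order of increasing $\dim\alpha$, subject to
\begin{align}
|y_\alpha-x_\alpha|&\le2^{-k-1}\eps_\Sigma&&\text{for all }\Sigma\in P\text{ with }\alpha\subset\Sigma,\label{c1}\\
\|D(y_\alpha,x_\beta)-D(x_\alpha,x_\beta)\|_\infty&\le\tfrac12\,4^{-k}\eta&&\text{for all }\beta\in P_k\text{ with }\beta\supsetneq\alpha,\label{c2}\\
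\|D(y_\beta,y_\alpha)-D(y_\beta,x_\alpha)\|_\infty&\le\tfrac12\,4^{-k}\eta&&\text{for all }\beta\in P_k\text{ with }\beta\subsetneq\alpha.\label{c3}
\end{align}
If $\alpha$ is a vertex we keep its old value, so that $y_\alpha=x_\alpha$. In general there are finitely many conditions on $y_\alpha$, by local finiteness. By Lemma \ref{cont} they hold on a neighborhood of $x_\alpha$ in $X$, and this neighborhood meets the dense set $\iota(S)$. This completes the induction.

Fix a simplex $\Sigma$ of $P$ of dimension $m\ge1$, and put $r=m/(m+1)$. Let $\delta_k$ be the largest value of $\|\Phi(p)-\Phi(q)\|_\infty^2$ over the edges $pq$ of $P_k$ that lie in $\Sigma$. An edge of $P_{k+1}$ in $\Sigma$ has the form $b_\alpha b_\beta$ with $\alpha\subsetneq\beta\subset\Sigma$. Since $D$ is affine in each variable, \eqref{Dnorm} gives
\[
D(x_\alpha,x_\beta)(t)=\frac1{\#V_\alpha\,\#V_\beta}\sum_{p\in V_\alpha}\sum_{q\in V_\beta}\|\Phi(p)(t)-\Phi(q)(t)\|^2.
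\]
Every term of the sum is at most $\delta_k$, and the $\#V_\alpha$ terms with $p=q$ vanish. Therefore
\[
\|D(x_\alpha,x_\beta)\|_\infty\le\Big(1-\frac1{\#V_\beta}\Big)\delta_k\le r\delta_k.
\]
Condition \eqref{c2} for $\alpha$ and condition \eqref{c3} for $\beta$ show that $D(y_\alpha,y_\beta)$ is within $4^{-k}\eta$ of $D(x_\alpha,x_\beta)$. Hence $\delta_{k+1}\le r\delta_k+4^{-k}\eta$. As $r\ge\frac12$, we get $r^{-k-1}\delta_{k+1}\le r^{-k}\delta_k+2^{1-k}\eta$, and so
\begin{equation}\label{mesh}
\delta_k\le r^k(\delta_0+4\eta).
\end{equation}

Let $\Phi_k:|P|\to Y$ be affine on the simplices of $P_k$ and equal to $\Phi$ at their vertices. For $\alpha\in P_k$, the barycenter $b_\alpha$ is equal or adjacent in $P_{k+1}$ to each $p\in V_\alpha$. Thus $\|\Phi_{k+1}-\Phi_k\|_\infty\le\delta_{k+1}^{1/2}$ at the vertices of $P_{k+1}$ in $\Sigma$. The same bound holds on all of $\Sigma$, since both maps are affine on the simplices of $P_{k+1}$. By \eqref{mesh}, the $\Phi_k$ converge uniformly on each simplex to a continuous map which extends our assignment, and which we again call $\Phi$. On $\Sigma$ we have $\dist(\Phi_k,S)\le\delta_k^{1/2}$. Since $S$ is closed, $\Phi$ takes values in $S$.

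Similarly, let $a_k:|P|\to X$ be affine on the simplices of $P_k$ and equal to $\iota\circ\Phi$ at their vertices. By \eqref{c1}, $|a_{k+1}-a_k|\le2^{-k-1}\eps_\Sigma$ on $\Sigma$. Hence $|\iota\circ\Phi-a_0|\le\eps_\Sigma$ at every vertex in $\Sigma$ of every $P_k$. These vertices are dense in $\Sigma$, so the inequality holds on all of $\Sigma$.

(ii) We may assume that $u_0\ne u_1$. Carry out the construction above for the single edge $[0,1]$, with $\Phi(0)=u_0$, $\Phi(1)=u_1$ and $\eta=\delta_0/16$. Here $r=\frac12$, so \eqref{mesh} reads $\delta_k^{1/2}\le2^{-k/2}A$ with $A=\frac{\sqrt5}{2}\|u_0-u_1\|_\infty$. If $2^{-k-1}<|s-s'|\le2^{-k}$, comparison with $\Phi_k$ gives
\begin{align*}
\|\Phi(s)-\Phi(s')\|_\infty&\le\delta_k^{1/2}+2\sum_{j>k}\delta_j^{1/2}\\
&\le(3+2\sqrt2)\,2^{-k/2}A\le(4+3\sqrt2)\,A\,|s-s'|^{1/2}.
\end{align*}
Since $(4+3\sqrt2)\sqrt5/2<10$, we may take $\gamma=\Phi$.
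\end{proof}

The tolerance in part (i) does not depend on the dimension of the simplices. This allows us to pass from complexes to arbitrary separable parameter spaces.

\begin{cor}\label{approx}
Suppose that $S$ has the midpoint property. Let $W$ be a separable metric space, and let $F:W\to X$ and $\eps:W\to(0,\infty)$ be continuous. Then there is a continuous map $g:W\to S$ with $|\iota\circ g-F|<\eps$ on $W$.
\end{cor}
\begin{proof}
Every open cover of a separable metric space has a star-finite open refinement (\cite[Section 5.3]{Engelking}). As $\iota(S)$ is dense in $X$, we can therefore find a star-finite open cover $(U_i)$ of $W$, points $u_i\in S$ and numbers $\eps_i>0$ such that $|F-\iota(u_i)|<\eps/2$ and $\eps_i<\eps/2$ on $U_i$. The nerve $P$ of this cover is locally finite. Let $\nu:W\to|P|$ be the map given by a subordinate partition of unity. Let $a_0$ be affine on each simplex and send the vertex $i$ to $\iota(u_i)$. Then $|a_0\circ\nu-F|<\eps/2$. Apply Lemma \ref{subdiv}(i), taking for $\eps_\Sigma$ the least $\eps_i$ over the vertices $i$ of $\Sigma$, and set $g=\Phi\circ\nu$.
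\end{proof}

Finally, we recall Toru\'nczyk's characterization of Hilbert space. Let $Q$ denote the Hilbert cube. A family of sets is \emph{discrete} if every point has a neighborhood meeting at most one of its members.

\begin{thm}[\cite{Tor}]\label{torunczyk}
Let $S$ be a separable, completely metrizable absolute retract. Suppose that for every open cover $\mathcal U$ of $S$ and every sequence of continuous maps $f_i:Q\to S$, there are continuous maps $g_i:Q\to S$ such that the family $(g_i(Q))_i$ is discrete and each pair $\{f_i(q),g_i(q)\}$ lies in a member of $\mathcal U$. Then $S$ is homeomorphic to $\ell^2$.
\end{thm}

\section{Proof of the Main Theorem}\label{proof}

We repeat the statement before proving it.

\begin{customthm}{I}
Let $\cP$ be an energy class. Let $S$ be either $S(\cP)$ or a set $S(\cP,v_0)$ with more than one element. Then $S$ is homeomorphic to $\ell^2$, and any $u_0,u_1\in S$ are joined in $S$ by a $\frac12$-H\"older path with constant at most $10\|u_0-u_1\|_\infty$.
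\end{customthm}

\begin{proof}
The weak formulation, the initial condition and the condition $E_v\in\cP$ are all preserved under limits in $Y$. Thus $S$ is closed in $Y$, and in particular it is complete and separable. The set $S(\cP)$ contains every constant vector field, so $S$ has more than one element in all cases. We show in turn that $S$ has the midpoint property, that it is a retract of $Y$, and that it satisfies the hypothesis of Theorem \ref{torunczyk}. The H\"older paths are provided by the first step and Lemma \ref{subdiv}(ii).

\subsection{The Midpoints}\label{midpoints}
Let $u_0\ne u_1$ belong to $S$, and put
\[
u=\tfrac12(u_0+u_1),\qquad e=\tfrac12(E_{u_0}+E_{u_1}),\qquad d=e-E_u=\tfrac14E_{u_0-u_1}.
\]
Each energy class is convex, so $e\in\cP$. With the measure $\frac12(u_0\otimes u_0+u_1\otimes u_1)\,dx\,dt$, the field $u$ is a subsolution on $[0,T]$ with energy at most $e$. Extend $e$ to $\R$ by the constants $e(0)$ and $e(T)$. Using Lemma \ref{restart} at the times $0$ and $T$, extend $u$ to a subsolution on $\R$ with energy at most $e$. From now on we omit the measures from the notation.

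Consider first $S=S(\cP)$. For $\theta>0$, apply Proposition \ref{fill} to $u$ with $a=-1$, $b=0$, the profile $e+\theta$ and $\sigma=\eps=\theta$. Since $e+\theta\in\cP$, this gives $w_\theta\in S$ with $|\iota(w_\theta)-(u,e)|\le3\theta$, as required.

Now let $S=S(\cP,v_0)$. Here we may not raise the initial energy, and we obtain a deficit from $d$ instead. Let $a\in[0,T)$ be the infimum of the times at which $d>0$. Then $u_0=u_1=u$ on $[0,a]$, and in particular $e(a)=\|u(a)\|^2$. Define a continuous function by
\[
\tilde e(t)=\begin{cases}e(t),&t\le a,\\ \max_{[a,t]}e,&t\ge a.\end{cases}
\]
Its restriction to $[0,T]$ lies in $\cP$. Indeed, in cases (a) and (b) it equals $e(a)$ after time $a$, and in case (c) it is bounded by $e(0)=\tilde e(0)$.

Choose times $s_k\in(a,T)$, $k\ge1$, with $s_k\to a$ and $d(s_k)>0$. Let $z_k$ be the subsolution which follows $u$ up to time $s_k$ and is then continued by Lemma \ref{restart}. Its energy is at most $e$ before $s_k$, and at most $\|u(s_k)\|^2=e(s_k)-d(s_k)$ afterwards. Hence $z=\sum_k2^{-k}z_k$ is a subsolution which agrees with $u$ on $[0,a]$ and has energy at most $\tilde e-\sigma$, where
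\[
\sigma(t)=\sum_{k:\,s_k<t}2^{-k}d(s_k).
\]
This function is bounded and non-decreasing, and it is positive for every $t>a$.

For $0<\theta<1$, set
\[
v_\theta=(1-\theta)u+\theta z,\qquad e_\theta=(1-\theta)e+\theta\tilde e.
\]
Then $v_\theta$ is a subsolution with energy at most $e_\theta-\theta\sigma$, and $e_\theta(a)=\|v_\theta(a)\|^2$. Proposition \ref{fill}, with $b=a$ and $\eps=\theta$, yields a weak solution in $C([a,T];H)$ which starts at $u(a)$, has energy profile $e_\theta$, and stays within $2\theta$ of $v_\theta$ in $H^{-1}$. Extend it by $u_0$ on $[0,a]$, and call the result $w_\theta$. This is a weak solution in $Y$ with datum $v_0$ and energy profile $e_\theta\in\cP$, so $w_\theta\in S$. As $\theta\to0$, both $v_\theta\to u$ in $H$ and $e_\theta\to e$ uniformly on $[0,T]$. Therefore
\[
\iota(w_\theta)\longrightarrow(u,e)=\tfrac12\big(\iota(u_0)+\iota(u_1)\big),
\]
and $S$ has the midpoint property.

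\subsection{The Retraction}\label{retraction}
The set $S$ is closed in $Y$, and $X$ is a convex subset of a normed space. By Dugundji's extension theorem (\cite{Dugundji}), the map $\iota:S\to X$ extends to a continuous map $F:Y\to X$. Corollary \ref{approx}, applied on $Y\setminus S$, gives a continuous map $g:Y\setminus S\to S$ with
\[
|\iota(g(y))-F(y)|<\dist(y,S).
\]
Let $\rho:Y\to S$ be the identity on $S$ and equal to $g$ elsewhere. It is continuous on the open set $Y\setminus S$. If $y_k\to u\in S$, then $\iota(\rho(y_k))\to F(u)=\iota(u)$, and so $\rho(y_k)\to u$ by Lemma \ref{cont}. Thus $S$ is a retract of a Banach space, and hence an absolute retract.

\subsection{The Homeomorphism}\label{homeo}
Let $\mathcal U$ and $(f_i)$ be as in Theorem \ref{torunczyk}. Choose a $1$-Lipschitz function $\eps:S\to(0,1]$ such that, for each $u\in S$, the ball in $S$ of radius $\eps(u)$ about $u$ lies in a member of $\mathcal U$. We will separate the images of the $f_i$ by moving a little of their energy to higher and higher frequencies.

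Fix $u_0\ne u_1$ in $S$ and a time $t_*$ such that $c=\frac14\|u_0(t_*)-u_1(t_*)\|^2>0$. Put $x_*=\frac12(\iota(u_0)+\iota(u_1))$. Let $\Pi_N$ be finite rank orthogonal projections on $H$ which increase to the identity, and define
\[
\tau_N(v,e)=e(t_*)-\|\Pi_Nv(t_*)\|^2,\qquad(v,e)\in X.
\]
Each $\tau_N$ is non-negative, concave, and uniformly continuous on bounded subsets of $X$, and $\tau_N(x_*)\ge c$. For $u\in S$ we have $\tau_N(\iota(u))=\|(1-\Pi_N)u(t_*)\|^2$. Hence $\tau_N\circ\iota\to0$ uniformly on compact subsets of $S$.

Define continuous maps $\theta:S\to(0,1)$ and $h:S\to X$ by
\[
\theta(u)=\frac{\eps(u)^2}{8\big(1+\|D(x_*,\iota(u))\|_\infty\big)},\qquad h(u)=(1-\theta(u))\,\iota(u)+\theta(u)\,x_*.
\]
Since $D$ is affine in its first variable and $\tau_N$ is concave,
\begin{equation}\label{push}
\|D(h(u),\iota(u))\|_\infty\le\tfrac18\eps(u)^2,\qquad\tau_N(h(u))\ge c\,\theta(u)\quad\text{for all }N.
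\end{equation}

We choose integers $N_i\ge i$ and maps $g_i:Q\to S$ recursively. Given $g_1,\dots,g_{i-1}$, take $N_i$ so large that
\begin{equation}\label{old}
\tau_{N_i}\circ\iota<\tfrac c2\min_{q\in Q}\theta(f_i(q))\qquad\text{on }g_1(Q)\cup\dots\cup g_{i-1}(Q).
\end{equation}
By Corollary \ref{approx} there are continuous maps $g_i$ with $\iota\circ g_i$ uniformly as close as we wish to $h\circ f_i$. We now use \eqref{Dnorm}, \eqref{push}, the uniform continuity of $\tau_{N_i}$, and Lemma \ref{cont} with $C=f_i(Q)$. They show that $g_i$ can be chosen so that, for all $q\in Q$,
\begin{equation}\label{new}
\|g_i(q)-f_i(q)\|_\infty<\tfrac12\eps(f_i(q)),\qquad\tau_{N_i}(\iota(g_i(q)))>\tfrac c2\,\theta(f_i(q)).
\end{equation}
By the first inequality, each pair $\{f_i(q),g_i(q)\}$ lies in a member of $\mathcal U$. By the second inequality and \eqref{old}, the compact sets $g_i(Q)$ are pairwise disjoint. To see that they form a discrete family, it remains to check that the family is locally finite.

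If it is not, there are $i_k\to\infty$ and $q_k\in Q$ such that $w_k=g_{i_k}(q_k)$ converges to some $w\in S$. Put $v_k=f_{i_k}(q_k)$. The $w_k$ lie in a compact subset of $S$, so $\tau_{N_{i_k}}(\iota(w_k))\to0$. By \eqref{new}, this forces $\theta(v_k)\to0$.

On the other hand, $\|v_k-w_k\|_\infty<\frac12\eps(v_k)\le\frac12$. The sequence $(v_k)$ is therefore bounded in $Y$, and so the numbers $\|D(x_*,\iota(v_k))\|_\infty$ are bounded. Since $\eps$ is $1$-Lipschitz, we also have $\eps(v_k)\ge\frac23\eps(w_k)\to\frac23\eps(w)>0$. Thus $\theta(v_k)$ is bounded away from zero, a contradiction. Theorem \ref{torunczyk} now shows that $S$ is homeomorphic to $\ell^2$.
\end{proof}

\begin{remark}\label{general}
{\rm Sections \ref{retraction} and \ref{homeo} use only that $S$ is closed, has two points, and has the midpoint property. They remain valid, together with the lemmas on which they rest, with any compact metric space in place of $[0,T]$ and any separable real Hilbert space in place of $H$. The $H^{-1}$ norm is then replaced by any continuous norm which induces the weak topology on bounded sets. Taking a single point in place of $[0,T]$, we find that a norm closed subset of a sphere in a separable Hilbert space is homeomorphic to $\ell^2$ if it has two points and is weakly dense in its convex hull.

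For example, the Lipschitz maps $u:(0,1)^n\to\R^n$ with $\nabla u\in O(n)$ almost everywhere are uniformly dense among the $1$-Lipschitz maps (\cite[Section 2.4.11]{Gromov}, \cite{KSS}). Their gradients therefore form a subset of $L^2$ which is homeomorphic to $\ell^2$.}
\end{remark}

\end{document}
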